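# A Gelfand–Raikov theorem for Lie supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite dimensional Lie supergroup has a faithful unitary representation if and only if no nontrivial sum of squares of odd elements vanishes in its Lie superalgebra. In that case an even element is positive in all unitary representations if and only if it is such a sum. The main step is an extension theorem: a unitary representation of the even group extends to the supergroup whenever its moments satisfy one inequality, with a constant depending only on the odd dimension. We also characterize the unitary Lie superalgebras of Azam and Neeb. No classification is used.

## 1. Introduction

A Lie supergroup is a Harish-Chandra pair $(G,\mathfrak g)$. Here $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ is a finite dimensional real Lie superalgebra. The Lie group $G$, not necessarily connected, has Lie algebra $\mathfrak g_0$ and acts compatibly on $\mathfrak g$.

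For a unitary representation $(\pi,\mathcal H)$ of $G$ and $Y\in\mathfrak g_0$, write $\hat Y=-i\,d\pi(Y)$. A *unitary representation of $(G,\mathfrak g)$* [CCTV] is a unitary representation of $G$ by even operators on a graded Hilbert space, together with odd symmetric operators $\hat X$, $X\in\mathfrak g_1$, on the space $\mathcal H^\infty$ of smooth vectors. They must depend linearly and $G$-equivariantly on $X$, and satisfy
$$2\hat X^2=\widehat{[X,X]}.$$
The representation is *faithful* if it is injective on $G$ and on $\mathfrak g$.

Every Lie group has a faithful unitary representation, but many supergroups do not. Put
$$\mathcal C=\Big\{\sum_j[X_j,X_j]:X_j\in\mathfrak g_1\Big\}.$$
In a unitary representation of $(G,\mathfrak g)$, the group $G$ acts with *positive energy*: $\hat Y\ge0$ for all $Y\in\mathcal C$. If a faithful one exists, then $\mathfrak g$ is therefore *formally real*:
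$$\sum_j[X_j,X_j]=0,\quad X_j\in\mathfrak g_1\qquad\Longrightarrow\qquad\text{all }X_j=0.$$

### Previous results

The necessity of this condition, in an equivalent form, is due to Neeb and Salmasian [NS, §6.1]. Existence results have been obtained for particular classes:

- super Poincaré groups and related semidirect products [CCTV];
- nilpotent supergroups [Sa];
- current superalgebras over compact simple algebras [NY];
- basic classical superalgebras, by Jakobsen [J], with recent classifications in type $A$ in [GPRZ, Sc].

For contragredient superalgebras see also [CFV, CF]. In [CF], unitarity is checked case by case against Jakobsen's list.

Azam and Neeb [AN] studied the superalgebras with a faithful finite dimensional unitary representation. They found necessary conditions, determined the possible building blocks, and showed that each block occurs. The problem of extending representations of the even part goes back to Furutsu and Hirai [FH].

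To my knowledge, no general converse to the Neeb–Salmasian condition was known, even for compact superalgebras.

### New results

Call a real linear functional $\nu$ on $\mathfrak g_0$, or on $[\mathfrak g_1,\mathfrak g_1]$, *positive* if it is nonnegative on $\mathcal C$. It then defines a seminorm $\|X\|_\nu=\nu([X,X])^{1/2}$ on $\mathfrak g_1$. Call $\nu$ *definite* if this is a norm. Let $\Omega\subset\mathfrak g_0^*$ be the open convex cone of definite functionals.

**Theorem A.** *For any Lie supergroup $(G,\mathfrak g)$ the following are equivalent:*

1. *$(G,\mathfrak g)$ has a faithful unitary representation;*
2. *$\mathfrak g$ is formally real;*
3. *$\Omega\neq\emptyset$.*

*In that case, $Y\in\mathfrak g_0$ satisfies $\hat Y\ge0$ in every unitary representation of $(G,\mathfrak g)$ if and only if $Y\in\mathcal C$.*

**Corollary.** *If $G$ is connected and simply connected, the common kernel in $\mathfrak g$ of all unitary representations is the smallest graded ideal with formally real quotient.*

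Say that a unitary representation of $G$ *extends* if it is contained in the restriction to $G$ of a unitary representation of $(G,\mathfrak g)$. Its *moments* are the functionals $Y\mapsto\langle v,\hat Yv\rangle$, for smooth unit vectors $v$. For positive $\nu$, let $\kappa(\nu)$ be the least constant such that
$$\|[[X,X'],X'']\|_\nu\le\kappa(\nu)\,\|X\|_\nu\|X'\|_\nu\|X''\|_\nu\qquad(X,X',X''\in\mathfrak g_1).\tag{1}$$
Put $\kappa(\nu)=\infty$ if there is none. Note that $\kappa(s\nu)=\kappa(\nu)/s$ for $s>0$.

**Theorem B.** *For every $m$ there is $\varepsilon_m>0$ with the following property. If $\dim\mathfrak g_1\le m$, and every moment $\nu$ of a unitary representation $\pi$ of $G$ is positive with $\kappa(\nu)\le\varepsilon_m$, then $\pi$ extends.*

Positive energy alone is not sufficient (see the example in §8). It is, however, the only obstruction that survives tensoring with a fixed representation. In part (b) below, $L_0(\mu)$ is the simple $\mathfrak g_0$-module of lowest weight $\mu$, as in §4.

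**Theorem C.** *Let $\mathfrak g$ be formally real.*

*(a) There is a nonzero unitary representation $\pi_0$ of $G$ such that $\sigma\otimes\pi_0$ extends for every positive energy representation $\sigma$ of $G$.*

*(b) Suppose $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_1]$, and fix a norm on $\mathfrak g_0^*$. There is $R>0$ such that the following holds for every lowest weight $\mu$ at distance at least $R$ from the complement of $\Omega$. A simple $\mathfrak g$-module containing $L_0(\mu)$ is unitarizable if and only if $L_0(\mu)$ is.*

In the setting of (b), with $G$ connected, irreducible unitary representations come from simple lowest weight modules [NS, §7]. Each contains some $L_0(\mu)$ with $\mu\in\overline\Omega$. So, outside a layer of bounded width along $\partial\Omega$, (b) reduces the unitarity problem to the even one, which is treated in [Ne]. We do not decide unitarity inside that layer.

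Following [AN], call $\mathfrak g$ *compact* if $e^{\operatorname{ad}\mathfrak g_0}$ generates a relatively compact subgroup of $\operatorname{Aut}\mathfrak g$.

**Theorem D.** *(a) $\mathfrak g$ embeds in some $\mathfrak u(p|q)$ if and only if it is compact and formally real.*

*(b) $\mathfrak g$ embeds in some $\mathfrak u(p|q)/i\mathbb R\mathbf 1$ if and only if it is compact.*

### Method

We put a canonical Hermitian form on the module induced from the even part, in the manner of Rieffel induction. To prove that it is positive, we write it as an integral over coherent states, using Berezin's contravariant symbols [Be]. The integrand is a small perturbation of the trace form of a Clifford algebra. A spectral gap argument of Bochner–Kodaira type then produces suitable representations inside $L^2(G)$. The treatment of positive energy representations by lowest weights follows ideas in [Ne, NS].

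## 2. Preliminaries

Inner products are linear in the second variable. We assume $m=\dim\mathfrak g_1\ge1$; the purely even case is classical. Put
$$\mathfrak n=[\mathfrak g_1,\mathfrak g_1],\qquad\mathfrak h=\mathfrak n\oplus\mathfrak g_1.$$
Let $N$ be the simply connected group of $\mathfrak n$. Representations of $G$ are restricted along $N\to G$.

We use five standard facts.

**(F1)** A dense subspace of a unitary representation which is invariant under the group and consists of smooth vectors is dense in $\mathcal H^\infty$ for the smooth topology [Po].

**(F2)** If $Y_j$ is a basis of the Lie algebra and $c_j\in\mathbb R$, then $\sum(\hat Y_j-c_j)^2$ is essentially self-adjoint on $\mathcal H^\infty$. The domains and graph norms of the powers of its closure define $\mathcal H^\infty$ and its topology [Nel]. (For $c\neq0$, apply the case $c=0$ to the product of the group with $\mathbb R$, acting by a character.)

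**(F3)** A representation of a Lie algebra by skew-symmetric operators on a pre-Hilbert space integrates to the simply connected group if $\sum\hat Y_j^2$ is essentially self-adjoint. The generators are then the closures of the given operators [Nel].

**(F4)** To define a unitary representation of $(G,\mathfrak g)$, it suffices to give the odd operators on a dense graded subspace of $\mathcal H^\infty$ invariant under $G$ and $\mathfrak g$ ([CCTV, Prop. 2]; see also [NY, §2]).

**(F5)** The commutator subgroup of a connected Lie subgroup of $GL_m(\mathbb R)$ is closed in $GL_m(\mathbb R)$, because its Lie algebra is algebraic [Bo, §7].

### The induced form

Regard $\mathcal U(\mathfrak g)=U(\mathfrak g_{\mathbb C})$ as the $*$-algebra with Hermitian generators $\hat Y=-iY$ for even $Y$, and $\hat X=e^{-i\pi/4}X$ for odd $X$. The relations are
$$[\hat Y,\hat Y']=-i\widehat{[Y,Y']}\quad(Y\in\mathfrak g_0,\ Y'\in\mathfrak g),\qquad\hat X\hat X'+\hat X'\hat X=\widehat{[X,X']}\quad(X,X'\in\mathfrak g_1).$$

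Let $\Lambda$ be the complexified exterior algebra of $\mathfrak g_1$, with basis $(\xi_I)$. Let $\operatorname{sym}:\Lambda\to\mathcal U(\mathfrak g)$ send $X_1\wedge\dots\wedge X_k$ to $\frac1{k!}\sum_\tau\operatorname{sgn}(\tau)\hat X_{\tau(1)}\cdots\hat X_{\tau(k)}$. By the Poincaré–Birkhoff–Witt (PBW) theorem,
$$\mathcal U(\mathfrak g)=\bigoplus_k\operatorname{sym}(\Lambda^k)\,\mathcal U(\mathfrak g_0).$$
Since $\operatorname{sym}$ is $\mathfrak g_0$-equivariant, each summand is a $*$-stable $\mathcal U(\mathfrak g_0)$-bimodule. The projection $E$ onto the summand $k=0$ is therefore a $*$-preserving bimodule map. It commutes with homomorphisms of Lie superalgebras. Put
$$M(\eta,\eta')=E\big(\operatorname{sym}(\eta)^*\operatorname{sym}(\eta')\big),\qquad M_{IJ}=M(\xi_I,\xi_J).$$
These are elements of $\mathcal U(\mathfrak n)$ of degree at most $m$.

Call a unitary $\mathfrak n$-module $V$ *inducible* if
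$$\sum_{I,J}\langle v_I,M_{IJ}v_J\rangle\ge0\qquad\text{for all }v_I\in V.\tag{2}$$
For group representations we apply this term to the smooth vectors. Inducibility is preserved by closure in the smooth topology, by orthogonal sums, and by pullback from quotients of $\mathfrak h$.

**Lemma 1.** *An inducible unitary representation $(\pi,\mathcal H)$ of $G$ extends. If it is finite dimensional, it has a finite dimensional extension.*

*Proof.* On $\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak g_0)}\mathcal H^\infty\cong\Lambda\otimes\mathcal H^\infty$ set
$$\langle a\otimes v,a'\otimes v'\rangle=\langle v,E(a^*a')v'\rangle.$$
This form is positive semidefinite by (2), and the even and odd parts are orthogonal. Left multiplication is a $*$-representation. The action $g(a\otimes v)=\operatorname{Ad}(g)a\otimes\pi(g)v$ preserves the form.

Divide by the null space and complete. The map from $\Lambda\otimes\mathcal H^\infty$ to this Hilbert space is continuous and equivariant. So its image consists of smooth vectors, on which the derived action is left multiplication. Now (F4) applies, and $1\otimes\mathcal H^\infty$ gives a copy of $\pi$. ∎

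## 3. The cone $\mathcal C$ and the function $\kappa$

**Lemma 2.** *$\mathfrak g$ is formally real if and only if $\Omega\ne\emptyset$. In that case $\mathcal C$ is closed, and $\overline\Omega$ is the set of positive functionals.*

*Proof.* Fix a norm on $\mathfrak g_1$. Formal reality says that the compact convex hull of $\{[X,X]:|X|=1\}$ omits $0$. Equivalently, some functional is strictly positive on it. The cone over a compact convex set omitting $0$ is closed. Finally, if $\nu$ is positive and $\lambda$ is definite, then $\nu+c\lambda$ is definite for all $c>0$. ∎

Interiors of $\mathcal C$ are taken in $\mathfrak n$. Call $H\in\operatorname{int}\mathcal C$ *regular* if its centralizer in $\mathfrak n$ is abelian. Automorphisms of $\mathfrak h$ are determined by their action on $\mathfrak g_1$, and form a closed subgroup of $GL(\mathfrak g_1)$.

**Lemma 3.** *Let $\mathfrak g$ be formally real. The stabilizer in $\operatorname{Aut}\mathfrak h$ of any $H\in\operatorname{int}\mathcal C$ is compact. Regular elements are dense in $\operatorname{int}\mathcal C$, and $\mathfrak n$ acts on $\mathfrak g_1$ with trace zero.*

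*Proof.* The stabilizer preserves the neighbourhood $\{X:H-[X,X]\in\mathcal C\}$ of $0$ in $\mathfrak g_1$. This set is bounded, because $\|X\|_\lambda^2\le\lambda(H)$ on it for $\lambda\in\Omega$. Hence the stabilizer is compact.

Consequently every element of $\mathfrak n$ centralizing $H$ acts semisimply on $\mathfrak h$, with imaginary spectrum. For generic $H$ the centralizer is a Cartan subalgebra of $\mathfrak n$. It is nilpotent and acts semisimply, so it is abelian. The trace vanishes on $\operatorname{int}\mathcal C$, hence on $\mathfrak n$. ∎

For definite $\nu$, choose a $\nu$-orthonormal basis $X_i$ of $\mathfrak g_1$ and put
$$Y_{ij}=[X_i,X_j],\qquad H_\nu=\sum_iY_{ii}.$$
The map $\nu\mapsto H_\nu$ is analogous to Vinberg's duality map for convex cones. We have $H_\nu\in\operatorname{int}\mathcal C$, because the surjection $(c_{ij})\mapsto\sum c_{ij}Y_{ij}$ from symmetric matrices to $\mathfrak n$ carries the positive semidefinite cone onto $\mathcal C$.

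If $Y\in\mathfrak n$ acts on $\mathfrak g_1$ by the matrix $a$, the derivation rule gives
$$\nu([Y,Y_{ij}])=a_{ij}+a_{ji},\qquad[Y,H_\nu]=\sum_{i,j}\nu([Y,Y_{ij}])\,Y_{ij}.\tag{3}$$

**Lemma 4.** *If $\lambda$ is definite and $\nu-\lambda$ is positive, then $\kappa(\nu)\le2m\,\kappa(\lambda)$.*

*Proof.* Write $k=\kappa(\lambda)$. If $X,X'$ are $\nu$-unit vectors, their $\lambda$-norms are at most $1$. So $\operatorname{ad}[X,X']$ has spectral radius at most $k$ on $\mathfrak g_1$, and $\operatorname{ad}H_\nu$ has $\lambda$-operator norm at most $mk$ there. As $\mathfrak n$ is a quotient of $\mathfrak g_1\otimes\mathfrak g_1$, the spectral radius of $\operatorname{ad}H_\nu$ on $\mathfrak n$ is at most $2mk$.

Define $\mathsf B:\mathbb R^{m\times m}\to\mathfrak n$ and $\mathsf S:\mathfrak n\to\mathbb R^{m\times m}$ by
$$\mathsf Bc=\sum c_{ij}Y_{ij},\qquad(\mathsf SY)_{ij}=\nu([Y,Y_{ij}]).$$
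By (3), $\mathsf{BS}=-\operatorname{ad}H_\nu$. The operator $\mathsf{SB}$ has the same nonzero eigenvalues. It is skew-symmetric for the Hilbert–Schmidt product, since $\langle c',\mathsf{SB}c\rangle=\nu([\mathsf Bc,\mathsf Bc'])$. Hence $\|\mathsf{SB}\|\le2mk$.

Let $a$ be the matrix of $\operatorname{ad}[X,X']$, with $X,X'$ as above. Then $[X,X']=\mathsf Bc$ with $\|c\|_{HS}=1$, and $a+a^T=\mathsf{SB}c$. Therefore
$$\|a\|_{HS}^2=\tfrac12\|a+a^T\|_{HS}^2-\operatorname{tr}(a^2)\le2m^2k^2+mk^2\le4m^2k^2.\qquad∎$$

Let $K(r)\subset\mathfrak n^*$ be the closed convex hull of all sums $\lambda+\nu$ with $\lambda$ definite, $\kappa(\lambda)\le r$, and $\nu$ positive. It is invariant under $\operatorname{Aut}\mathfrak h$ and under addition of positive functionals. Moreover,
$$\kappa\le2m(m^2+1)\,r\quad\text{on }K(r).\tag{4}$$
Indeed, $\dim\mathfrak n\le m^2$. By Carathéodory's theorem, each point of the convex hull is the sum of a positive functional and some $\lambda/(m^2+1)$, with $\lambda$ as above. Now use Lemma 4, and note that (1) with a fixed constant is a closed condition.

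**Lemma 5.** *Let $S$ be a set of positive functionals with finite $\kappa$. Let $\mathfrak j_1\subset\mathfrak g_1$ be the common null space of their seminorms, and put $\mathfrak j_0=[\mathfrak j_1,\mathfrak g_1]$. Then $\mathfrak j=\mathfrak j_0\oplus\mathfrak j_1$ is an ideal of $\mathfrak h$, the elements of $S$ vanish on $\mathfrak j_0$, and $\mathfrak h/\mathfrak j$ is formally real.*

*Proof.* By (1), a triple bracket lies in $\mathfrak j_1$ as soon as one entry does. With the Jacobi identity this shows that $\mathfrak j$ is an ideal. Cauchy–Schwarz gives the vanishing on $\mathfrak j_0$. If $\sum[X_j,X_j]\in\mathfrak j_0$, applying each $\nu\in S$ shows that all $X_j\in\mathfrak j_1$. ∎

## 4. Lowest weights

In §§4 and 5, $\mathfrak g$ is formally real, $H\in\operatorname{int}\mathcal C$ is regular, and $\mathfrak t$ is its centralizer in $\mathfrak n$.

Let $\mathfrak l\subset\mathcal U(\mathfrak n)$ be the complex span of the $\hat Y$, $Y\in\mathfrak n$. Extend functionals complex-linearly to $\mathfrak l$ by $\nu(\hat Y)=\nu(Y)$. The negative, zero and positive eigenvalues of $[\hat H,\cdot\,]$ give a decomposition
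$$\mathfrak l=\mathfrak l^-\oplus\mathfrak l^0\oplus\mathfrak l^+,\qquad(\mathfrak l^+)^*=\mathfrak l^-.$$
We write $Z=Z^-+Z^0+Z^+$ accordingly, and identify $\mathfrak t^*$ with the real functionals on $\mathfrak n$ that vanish on $\mathfrak l^\pm$.

For $\mu\in\mathfrak t^*$, let $L_0(\mu)$ be the simple module generated by a vector $e$ with $\mathfrak l^-e=0$, on which $\mathfrak l^0$ acts by $\mu$. Let $\varphi_\mu$ be the functional on $\mathcal U(\mathfrak n)$ that vanishes on $\mathfrak l^+\mathcal U(\mathfrak n)+\mathcal U(\mathfrak n)\mathfrak l^-$ and is evaluation at $\mu$ on $\mathcal U(\mathfrak t)$. Call $\mu$ *unitary* if $\varphi_\mu(a^*a)\ge0$ for all $a$. Equivalently, $\langle ae,a'e\rangle=\varphi_\mu(a^*a')$ makes $L_0(\mu)$ a unitary module.

A *vacuum* in a unitary representation of $N$ is a smooth unit vector $v$ with $\mathfrak l^-v=0$, whose spectral measure $\omega_v$ for $\exp\mathfrak t$ has compact support in $\mathfrak t^*$.

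**Lemma 6.** *(a) Every nonzero positive energy representation of $N$ contains a vacuum.*

*(b) For a vacuum $v$ and $a\in\mathcal U(\mathfrak n)$ we have $\langle v,av\rangle=\int\varphi_\mu(a)\,d\omega_v(\mu)$. Every $\mu\in\operatorname{supp}\omega_v$ is unitary and is a limit of moments.*

*(c) The space $\mathcal U(\mathfrak n)v$ is dense in the smooth vectors of the subrepresentation generated by $v$.*

*Proof.* For $f\in C_c^\infty(\mathfrak t^*)$, let $T_f$ be the operator given by the spectral calculus of $\exp\mathfrak t$. It is the integral of $\pi(\exp Y)$ against a Schwartz function on $\mathfrak t$. The group $e^{\operatorname{ad}\mathfrak t}$ is bounded and preserves $\mathfrak l^-$. So $T_f$ preserves smoothness and the condition $\mathfrak l^-v=0$.

(a) Let $E_0=\inf\operatorname{spec}\hat H\ge0$. Choose $d>0$ smaller than all positive eigenvalues of $[\hat H,\cdot\,]$ on $\mathfrak l$. There is a nonzero vector $v=T_fv'$ with $v'$ smooth and $f$ supported in $\{\mu:\mu(H)<E_0+d\}$. Vectors in $\mathfrak l^-v$ have $\hat H$-spectrum below $E_0$, so they vanish.

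(b) The formula follows from PBW. Apply it to the vacua $T_fv/\|T_fv\|$, with the support of $f$ shrinking to $\mu$. This exhibits $\varphi_\mu$ as a pointwise limit of vector states.

(c) Take $\Delta=\sum\hat Y_j^2$ for an orthonormal basis of an $\operatorname{ad}\mathfrak t$-invariant inner product on $\mathfrak n$. It commutes with $\hat H$. The space $\mathcal U(\mathfrak n)v$ is spanned by the vectors $Z^\alpha pv$, where $Z^\alpha$ is a PBW monomial in eigenvectors from $\mathfrak l^+$ and $p\in\mathcal U(\mathfrak t)$.

There are finitely many monomials of each $\hat H$-degree. On the corresponding vectors, $\Delta$ acts through a fixed finite matrix with entries in $\mathcal U(\mathfrak t)$. Also, by (b),
$$\|Z^\alpha pv\|\le C_\alpha\sup_{\operatorname{supp}\omega_v}|p|.$$
Hence each $x\in\mathcal U(\mathfrak n)v$ satisfies $\|\Delta^kx\|\le C_x^{k+1}$ for all $k$. All powers of $\Delta$ are therefore essentially self-adjoint on $\mathcal U(\mathfrak n)v$, within its closure. By (F3), this closure reduces every generator $\hat Y$, so it is $N$-invariant. Now (F2) gives the density. ∎

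## 5. Positivity of the induced form

**Proposition 7.** *There is $\varepsilon_m>0$, depending only on $m$, with the following property. If $\mu\in\mathfrak t^*$ is unitary and definite, and $\kappa=\kappa(\mu)\le\varepsilon_m$, then the form (2) on $\Lambda\otimes L_0(\mu)$ is positive definite. Moreover, all moments of $L_0(\mu)$ lie in $K(4\kappa)$.*

We take $\varepsilon_m$ nonincreasing in $m$. In the proof, $C_m$ and the $O$-constants depend only on $m$, while $C$ may depend on all the data. We decrease $\varepsilon_m$ finitely many times.

### Step 1. Sizes

Give $\mathfrak g_1$ the norm $\|\cdot\|_\mu$, with orthonormal basis $X_i$. Give $\mathfrak l$ the quotient Hilbert norm
$$|Z|=\min\Big\{\|c\|_{HS}:Z=\sum c_{ij}\hat Y_{ij}\Big\}.$$
Both norms are invariant under $e^{\operatorname{ad}\mathfrak t}$, so $\mathfrak l^-,\mathfrak l^0,\mathfrak l^+$ are orthogonal. From the definitions,
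$$|\mu(Z)|\le\sqrt m\,|Z|,\qquad\|[Z,\hat X]\|_\mu\le m\kappa|Z|\,\|X\|_\mu,\qquad|[Z,Z']|\le2m\kappa|Z||Z'|.\tag{5}$$
For $Y\in\mathcal C$ we also have $|\hat Y|\le\mu(Y)$, since $\|c\|_{HS}\le\operatorname{tr}c$ for $c\ge0$.

Let $\delta(Z)$ be the trace of the map $W\mapsto[Z,W]^+$ on $\mathfrak l^+$. It vanishes on $\mathfrak l^\pm$, since these shift the $\hat H$-grading. Thus $\delta\in\mathfrak t^*$, and $|\delta(Z)|\le C_m\kappa|Z|$.

For small $\varepsilon_m$ we have $\frac12\mu\le\mu-\delta\le\frac32\mu$ on $\mathcal C$. Comparing norms in (1) shows that
$$\mu-\delta\text{ is definite and }\kappa(\mu-\delta)\le4\kappa.\tag{6}$$

### Step 2. Coherent states

The eigenspaces of $\hat H$ on $L_0(\mu)$ are finite dimensional and are preserved by $\Delta$. By (F3), $L_0(\mu)$ integrates to a unitary representation $(\pi,\mathcal V)$ of $N$. The lowest eigenspace of $\hat H$ is the cyclic line $\mathbb Ce$, so $\pi$ is irreducible. Let $P$ be the projection onto this line.

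Let $\operatorname{Ad}N$ be the image of $N$ in $GL(\mathfrak g_1)$, and let $T$ be the compact closure of $e^{\operatorname{ad}\mathfrak t}$. Since $\mathfrak n=[\mathfrak n,\mathfrak n]+\mathfrak t$, (F5) shows that the closure of $\operatorname{Ad}N$ is
$$\Gamma=(\operatorname{Ad}N)'\,T=(\operatorname{Ad}N)\,T.$$
This group is unimodular, being generated by commutators and a compact subgroup. By Lemma 3 it is a closed subgroup of $SL(\mathfrak g_1)$.

For $\gamma=\operatorname{Ad}(g)\tau$ with $\tau\in T$, put $P_\gamma=\pi(g)P\pi(g)^{-1}$. This is well defined, because $\pi(g)$ commutes with $P$ whenever $g$ fixes $H$. It depends smoothly on $\gamma$, because $e$ is smooth and $N\times T\to\Gamma$ is a submersion.

For $W\in\mathfrak l$, let $\partial_W$ be the left invariant complex vector field on $\Gamma$, linear in $W$, with
$$\partial_{\hat Y}F(\gamma)=-i\tfrac d{dt}\big|_{0}F(\gamma e^{t\operatorname{ad}Y}).$$
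Write $a_\gamma=\gamma^{-1}a$ for $a\in\mathcal U(\mathfrak n)$. Then
$$\partial_WP_\gamma=[\gamma W,P_\gamma],\qquad\partial_Wa_\gamma=-[W,a_\gamma].$$
Operator identities are understood between smooth vectors.

For $Z\in\mathfrak l$, let $D_Z$ be the vector field whose value at $\gamma$ is that of $\partial_{(Z_\gamma)^+}$. We have $(\gamma W)P_\gamma=\mu(W)P_\gamma$ for $W\in\mathfrak l^-\oplus\mathfrak l^0$, and $P_\gamma(\gamma W)=0$ for $W\in\mathfrak l^+$. Hence
$$ZP_\gamma=\mu(Z_\gamma)P_\gamma+D_ZP_\gamma.\tag{7}$$

Let $W_b$ be a basis of $\mathfrak l^+$, with coordinate functionals $W^b$ vanishing on $\mathfrak l^-\oplus\mathfrak l^0$. The divergence of $D_Z$ for Haar measure is
$$\sum_b\partial_{W_b}W^b(Z_\gamma)=\sum_bW^b([Z_\gamma,W_b])=\delta(Z_\gamma).$$
Thus
$$\int_\Gamma\big(D_ZF+\delta(Z_\gamma)F\big)\,d\gamma=0\qquad(F\in C_c^\infty(\Gamma)).\tag{8}$$

### Step 3. Decay of matrix coefficients

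Put
$$w(\gamma)=\mu(\hat H_\gamma),\qquad w_0=\mu(H),\qquad u(\gamma)=\langle e,P_\gamma e\rangle\ge0.$$
Since $H-c\sum Y_{ii}\in\mathcal C$ for some $c>0$, we have $w(\gamma)\ge c\|\gamma^{-1}\|_{HS}^2$. As $\Gamma$ is closed in $SL(\mathfrak g_1)$, the function $w$ is proper and bounded away from zero. It also follows that $|Z_\gamma|\le Cw$ and $|D_Zw|\le Cw^2$ for fixed $Z$.

Let $D=D_{\hat H}$. Equation (7) gives $Du=(w_0-w)u$. With $W=(\hat H_\gamma)^+$, we have
$$Dw=-\mu([W,\hat H_\gamma])=\mu([W^*,W])=\|We\|^2\ge0.$$
Since $\gamma^{-1}H\in\mathcal C$, Step 1 gives $|\hat H_\gamma|\le w$. Therefore
$$0\le Dw\le C_m\kappa w^2,\qquad|\delta(\hat H_\gamma)|\le C_m\kappa w.$$

Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Apply (8) to $fu$, where $f=w^{2m}\chi(w/R)$. The term containing $\chi'$ is nonpositive, so
$$\int f\,\big(w-w_0-\delta(\hat H_\gamma)\big)\,u=\int(Df)\,u\le2mC_m\kappa\int fwu.$$
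For small $\varepsilon_m$ this gives $\int f\,(w/2-w_0)\,u\le0$. The set $\{w\le4w_0\}$ is compact, and $w/2-w_0\ge w/4$ outside it. Letting $R\to\infty$ yields $\int w^{2m}u<\infty$.

Let $\mathcal D$ be the span of $\pi(N)e$. Each left translate of $w$ is bounded by a multiple of $w$. Hence
$$\int w^{2m}\|P_\gamma v\|^2\,d\gamma<\infty\qquad(v\in\mathcal D).\tag{9}$$

The quadratic form $v\mapsto\int\|P_\gamma v\|^2d\gamma$ is thus densely defined. It is nonzero and $N$-invariant, and it is closed by Fatou's lemma. By Schur's lemma we may normalize Haar measure so that
$$\int P_\gamma\,d\gamma=\mathbf 1\quad\text{weakly}.\tag{10}$$

### Step 4. Symbols

Let $\psi$ be the functional on $\mathcal U(\mathfrak n)$ that vanishes on $\mathfrak l^-\mathcal U(\mathfrak n)+\mathcal U(\mathfrak n)\mathfrak l^+$ and is evaluation at $\mu-\delta$ on $\mathcal U(\mathfrak t)$. The ordering is opposite to that of $\varphi_\mu$. The functional $\psi$ is Hermitian. Checking the three components of $Z$ separately gives
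$$\psi(Za)=(\mu-\delta)(Z)\,\psi(a)+\psi([Z^+,a]).$$
So the functions $f_a(\gamma)=\psi(a_\gamma)$ satisfy
$$f_{Za}=(\mu-\delta)(Z_\gamma)f_a-D_Zf_a,\qquad|f_a|\le Cw^{\deg a}.\tag{11}$$

We claim that
$$\langle v',av\rangle=\int f_a(\gamma)\,\langle v',P_\gamma v\rangle\,d\gamma\qquad(\deg a\le m,\ v\in\mathcal D,\ v'\in\mathcal V^\infty).\tag{12}$$
Put $p(\gamma)=\langle v',P_\gamma v\rangle$. By (9), (10) and Cauchy–Schwarz, $w^mp$ is integrable.

For $a=1$, the claim is (10). Suppose it holds for some $a$ of degree less than $m$. Applying it with $Z^*v'$ in place of $v'$, and using (7), gives
$$\langle v',Zav\rangle=\int f_a\,\big(\mu(Z_\gamma)p+D_Zp\big).$$
Insert the cutoff $\chi(w/R)$ and integrate by parts using (8). The term in which $D_Z$ falls on the cutoff is bounded by $C\int_{w\ge R}w^{\deg a+1}|p|$, which tends to zero. By (11), the other terms tend to $\int f_{Za}\,p$. This proves (12) by induction.

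In degree one, (12) says that the moment of a unit vector in $\mathcal D$ is an average of $\Gamma$-translates of $\mu-\delta$. By (6) and (F1), all moments of $\pi$ lie in $K(4\kappa)$.

### Step 5. The Clifford estimate

Consider the Hermitian form $\beta(\eta,\eta')=\psi(M(\eta,\eta'))$ on $\Lambda$. Take for $\xi_I$ the wedge products of the $X_i$, indexed by subsets $I\subset\{1,\dots,m\}$. We claim that
$$\beta(\xi_I,\xi_J)=2^{-|I|}\delta_{IJ}+O(\kappa).\tag{13}$$

Choose an orthonormal basis $Z_b$ of $\mathfrak l$ adapted to its three summands. We compute $\beta(\xi_I,\xi_J)$ by a fixed sequence of PBW reorderings, first to evaluate $E$ and then to evaluate $\psi$. The result is a polynomial in two groups of quantities:

1. the coordinates of $[Z_b,Z_c]$ and of $[Z_b,\hat X_i]$, and the numbers $\delta(Z_b)$;
2. the coordinates of $\hat X_i\hat X_j+\hat X_j\hat X_i$, and the numbers $\mu(Z_b)$.

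The polynomial depends only on $I$, $J$, $m$ and the dimensions of the three summands. So there are finitely many possibilities for each $m$. By Step 1, the quantities in the first group are $O(\kappa)$, and those in the second are $O(1)$.

Setting the first group equal to zero gives the same computation in the algebra in which $\mathfrak l$ is central and $\psi$ is the character $\mu$. There $\psi\circ E$ factors through the Clifford algebra $\hat X_i\hat X_j+\hat X_j\hat X_i=\delta_{ij}$. It extracts the coefficient of $1$ in the basis of ordered monomials. The value is then $2^{-|I|}\delta_{IJ}$, which proves (13).

For small $\varepsilon_m$, the form $\beta$ is therefore positive definite.

### Step 6. Conclusion

Given vectors $v_I\in\mathcal D$, put $\eta(\gamma)=\sum_I\langle e_\gamma,v_I\rangle\xi_I$, where $e_\gamma$ is a unit vector in the range of $P_\gamma$. Its phase does not matter below. By (12) and the equivariance of $M$,
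$$\sum_{I,J}\langle v_I,M_{IJ}v_J\rangle=\int\beta\big(\gamma^{-1}\eta(\gamma),\gamma^{-1}\eta(\gamma)\big)\,d\gamma\ \ge0.$$
By (F1) and Fatou's lemma, the left side is at least the integral for arbitrary $v_I\in\mathcal V^\infty$. If it vanishes, then $P_\gamma v_I=0$ almost everywhere, so $v_I=0$ by (10). ∎

## 6. Proof of Theorem B

By Lemma 1 it suffices to show that $\pi|_N$ is inducible. By (F1), the hypothesis on moments holds for all $N$-smooth vectors.

Apply Lemma 5 to the set of all moments. Since $d\pi(\mathfrak j_0)=0$, we may pass to $\mathfrak h/\mathfrak j$ and assume that $\mathfrak h$ is formally real. (Here and below, if the quotient is zero, inducibility is trivial.) Choose a regular $H$. By Lemma 6(a) and Zorn's lemma, $\pi|_N$ is an orthogonal sum of subrepresentations generated by vacua.

Let $v$ be one of these vacua, and let $\mu\in\operatorname{supp}\omega_v$. By Lemma 6(b), $\mu$ is unitary and positive, and $\kappa(\mu)\le\varepsilon_m$.

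Apply Lemma 5 again, now with $S=\{\mu\}$. In the quotient, $\mu$ is definite. The image of $H$ is regular: surjective linear maps are open, and the centralizer of the image is the image of $\mathfrak t$, because $\operatorname{ad}H$ is semisimple. The functional $\varphi_\mu$ is pulled back from the quotient. Hence Proposition 7 gives
$$\sum_{I,J}\varphi_\mu(a_I^*M_{IJ}a_J)\ge0\qquad(a_I\in\mathcal U(\mathfrak n)).$$
Integrating against $\omega_v$ shows that $\mathcal U(\mathfrak n)v$ is inducible. By Lemma 6(c), so is the subrepresentation generated by $v$, and hence so is $\pi|_N$. ∎

## 7. Representations inside $L^2(G)$

Let $\mathfrak g$ be formally real. We now construct representations to which Theorem B applies.

**Lemma 8.** *The $\lambda\in\Omega$ for which $H_\lambda$ is regular are dense in $\Omega$. For such $\lambda$, take $H=H_\lambda$. Then $\lambda|_{\mathfrak n}\in\mathfrak t^*$, and $\mathfrak l^-$ has a basis of $\mathfrak t$-weight vectors $A_b$ with*
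$$\lambda([A_b,A_c^*])=\delta_{bc}.$$

*Proof.* The derivative of $\lambda|_{\mathfrak n}\mapsto H_\lambda$ in the direction $\nu\in\mathfrak n^*$ is $-\sum\nu(Y_{ij})Y_{ij}$. Its pairing with $\nu$ is negative for $\nu\ne0$. The map is therefore a local diffeomorphism, and density follows from Lemma 3.

By (3) and Lemma 3, $\lambda([Y,H])=2\operatorname{tr}(\operatorname{ad}Y|_{\mathfrak g_1})=0$ for $Y\in\mathfrak n$. Thus $\lambda|_{\mathfrak n}\in\mathfrak t^*$, and so $\lambda([\mathfrak t,\mathfrak n])=0$. In particular, distinct $\mathfrak t$-weight spaces are orthogonal for the Hermitian form $\lambda([A,A'^*])$.

Let $A\neq0$ satisfy $[A,\hat H]=\alpha A$ with $\alpha>0$. By (3), $\alpha A=\sum c_{ij}\hat Y_{ij}$, where $c_{ij}=\lambda([A,\hat Y_{ij}])$. Hence $\alpha\,\lambda([A,A^*])=\sum|c_{ij}|^2>0$. ∎

Fix such a $\lambda$. Let $\pi$ be the left regular representation on $L^2(G)$, and let $s$ be a large integer. In this section, constants are independent of $s$.

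**Lemma 9.** *There are unit vectors $f_s\in C_c^\infty(G)$, with supports shrinking to $\{1\}$, such that $\|A_bf_s\|=O(s^{1/3})$ and*
$$\|(\hat Y-s\lambda(Y))f_s\|=\begin{cases}O(s^{1/3}),&Y\in\mathfrak t,\\O(s^{2/3}),&Y\in\mathfrak g_0.\end{cases}$$

*Proof.* Write $\mathfrak g_0=\mathfrak p\oplus\mathfrak t\oplus\mathfrak c$, where $\mathfrak p=[H,\mathfrak n]$ and $\mathfrak c$ is a complement to $\mathfrak n$. Define complex coordinates on $\mathfrak p$ by $\hat x_{\mathfrak p}=\sum(z_bA_b+\bar z_bA_b^*)$. Choose $\theta\in C_c^\infty(\mathfrak g_0)$ equal to $1$ near $0$. In exponential coordinates near $1$, set
$$f_s(\exp x)=c_s\,e^{-is\lambda(x)-s|z|^2/2}\ \theta\big(s^{1/3}(x_{\mathfrak p}+x_{\mathfrak t})+s^{2/3}x_{\mathfrak c}\big),$$
where $c_s>0$ normalizes the $L^2$-norm. The support lies in a box $B_s$ given by $|x_{\mathfrak p}|,|x_{\mathfrak t}|\le Cs^{-1/3}$ and $|x_{\mathfrak c}|\le Cs^{-2/3}$.

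Put $F_s=c_se^{-s|z|^2/2}\mathbf 1_{B_s}$. Haar measure has a smooth positive density, so $\|F_s\|=O(1)$ and $\|\,|z|F_s\|=O(s^{-1/2})$.

In these coordinates, $\hat Y$ is $i$ times differentiation along
$$\frac{\operatorname{ad}x}{e^{\operatorname{ad}x}-1}Y=Y+\tfrac12[Y,x]+O(|x|^2).$$
This gives $|(\hat Y-s\lambda(Y))f_s|\le Cs^{2/3}F_s$ for every $Y\in\mathfrak g_0$.

If $Y\in\mathfrak n$, this vector field takes values in the ideal $\mathfrak n$, so it does not differentiate in $x_{\mathfrak c}$. Using $\lambda([\mathfrak n,\mathfrak t])=0$, we get
$$\hat Yf_s=\Big(s\lambda(Y)+\tfrac s2\lambda([Y,x_{\mathfrak p}])-\tfrac{is}2\nabla_Y|z|^2\Big)f_s+O\big((s^{1/3}+s^{2/3}|z|)F_s\big),$$
where $\nabla_Y$ is the directional derivative. The remainder has norm $O(s^{1/3})$.

For $Y\in\mathfrak t$, the bracket equals $s\lambda(Y)$. Now extend complex-linearly and take $\hat Y=A_b$. Then $\lambda(Y)=0$, $\lambda([Y,x_{\mathfrak p}])=i\lambda([A_b,\hat x_{\mathfrak p}])=i\bar z_b$, and $\nabla_Y|z|^2=\bar z_b$. So the bracket vanishes. ∎

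**Lemma 10.** *For large $s$ there is a vacuum $v_s\in L^2(G)$ whose spectral measure is supported within $O(\sqrt s)$ of $s\lambda|_{\mathfrak n}$, and $\|v_s-f_s\|\to0$.*

*Proof.* Let $Y_j$ be a basis of $\mathfrak t$, and put
$$Q=\sum_bA_b^*A_b,\qquad L_s=Q+\sum_j(\hat Y_j-s\lambda(Y_j))^2.$$
Split each $A_b$ into Hermitian real and imaginary parts and complete squares. This shows that $L_s$ has the form in (F2) for the group $N$, up to an additive constant. Its closure is nonnegative and commutes with $\pi(\exp\mathfrak t)$.

Let $\mathcal E$ be the spectral subspace of $L_s$ for $[0,s/4]$. By (F2) it consists of $N$-smooth vectors. It is invariant under the $\hat Y_j$, hence under $Q$. On $\mathcal E$ we have $0\le Q\le s/4$, and the $\mathfrak t$-spectrum lies within $O(\sqrt s)$ of $s\lambda$.

For $v\in\mathcal E$ put
$$r_1^2=\sum_b\|A_bv\|^2=\langle v,Qv\rangle,\qquad r_2^2=\sum_{b,c}\|A_bA_cv\|^2.$$
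Then
$$\|Qv\|^2=\sum_{b,c}\langle A_cA_bv,A_bA_cv\rangle+\sum_{b,c}\langle A_bv,[A_b,A_c^*]A_cv\rangle.$$
Since $[A_b,A_c]\in\mathfrak l^-$, the first sum is at least $r_2^2-Cr_1r_2$.

In the second sum, the $\mathfrak l^-$ and $\mathfrak l^+$ components of $[A_b,A_c^*]$ contribute $O(r_1r_2)$; for the latter, move the operator to the left. The vector $A_cv$ also has $\mathfrak t$-spectrum within $O(\sqrt s)$ of $s\lambda$. So the $\mathfrak l^0$ component acts on it as $s\delta_{bc}+O(\sqrt s)$. Altogether,
$$\tfrac s4r_1^2\ \ge\ \|Qv\|^2\ \ge\ r_2^2-Cr_1r_2+(s-C\sqrt s)r_1^2\ \ge\ (s-C'\sqrt s)\,r_1^2.$$
For large $s$ this forces $r_1=0$. Every unit vector of $\mathcal E$ is thus a vacuum.

By Lemma 9, $\langle f_s,L_sf_s\rangle=O(s^{2/3})$. The distance from $f_s$ to $\mathcal E$ is therefore $O(s^{-1/6})$. Let $v_s$ be the normalized projection of $f_s$ onto $\mathcal E$. ∎

Let $\pi_s$ be the subrepresentation of $L^2(G)$ generated by $v_s$ under $G$.

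**Proposition 11.** *For all large $s$, the representation $\sigma\otimes\pi_s$ extends for every positive energy representation $\sigma$ of $G$. In particular, $\pi_s$ extends.*

*Proof.* Each $\mu\in\operatorname{supp}\omega_{v_s}$ is unitary, and $\mu-\frac s2\lambda|_{\mathfrak n}$ is positive for large $s$. So $\mu$ is definite, and $\kappa(\mu)\le C/s$ by Lemma 4. By Proposition 7 and Lemma 6(b),(c), all moments of the $N$-representation $\mathcal K$ generated by $v_s$ lie in $K=K(4C/s)$.

Each space $\pi(g)\mathcal K$, $g\in G$, is an $N$-subrepresentation, obtained from $\mathcal K$ by twisting with an automorphism of $\mathfrak h$. Its moments also lie in $K$. These spaces span a dense subspace of $\pi_s$. By polar decomposition and Zorn's lemma, $\pi_s|_N$ is an orthogonal sum of representations each equivalent to a subrepresentation of some $\pi(g)\mathcal K$. Since $K$ is closed and convex, it contains the restrictions to $\mathfrak n$ of all moments of $\pi_s$.

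Take a unit vector in the algebraic tensor product of the smooth vectors of $\sigma$ and $\pi_s$. By its Schmidt decomposition, its moment is a convex combination of sums of a moment of $\sigma$ and a moment of $\pi_s$. Its restriction to $\mathfrak n$ therefore lies in $K$. By (F1), the same holds for all moments of $\sigma\otimes\pi_s$. For large $s$, (4) and Theorem B apply. ∎

## 8. Proofs of Theorems A, C and D

**Proof of Theorem A.** Conditions 2 and 3 are equivalent by Lemma 2. A relation $\sum[X_j,X_j]=0$ gives $\sum\|\hat X_jv\|^2=0$ in every unitary representation, so 1 implies 2.

Assume 2, and take the direct sum of extensions of the $\pi_s$ over all large $s$. If $g\ne1$, then $f_s$ and $\pi(g)f_s$ have disjoint supports for large $s$. Hence $\pi_s(g)v_s\ne v_s$ for large $s$. The sum is therefore injective on $G$, and so on $\mathfrak g_0$. It is injective on $\mathfrak g_1$, because $2\hat X^2=\widehat{[X,X]}$ and $[X,X]\neq0$ for $X\ne0$.

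Elements of $\mathcal C$ are nonnegative in every unitary representation. Let $Y\notin\mathcal C$. By separation and Lemmas 2 and 8, we can choose $\lambda$ in §7 with $\lambda(Y)<0$. By Lemma 9, the spectral projection of $\hat Y$ for $[0,\infty)$, applied to $f_s$, has norm $O(s^{-1/3})$. Since $\|v_s-f_s\|\to0$, the operator $\hat Y$ is not nonnegative in $\pi_s$ for large $s$. ∎

**Proof of the Corollary.** The intersection $\mathfrak r$ of all graded ideals with formally real quotient again has formally real quotient. The kernel of any unitary representation is such an ideal, so it contains $\mathfrak r$. As $G$ is simply connected, $\mathfrak g\to\mathfrak g/\mathfrak r$ integrates to a morphism of supergroups. Apply Theorem A to the target. ∎

**Proof of Theorem C.** Part (a) is Proposition 11.

For (b), fix $\lambda\in\Omega$ of norm one. The hypothesis implies that $\mu-R\lambda$ is positive. So $\kappa(\mu)\le2m\kappa(\lambda)/R$ by Lemma 4. Choose $R$ to make this at most $\varepsilon_m$.

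If $L_0(\mu)$ is unitarizable, Proposition 7 makes $\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak g_0)}L_0(\mu)$ a unitary module. On it, $\hat H$ is diagonalizable with finite dimensional eigenspaces, so every submodule has an invariant orthogonal complement. A simple $\mathfrak g$-module containing $L_0(\mu)$ is a quotient of this module, up to parity change. It is therefore a direct summand, and so is unitarizable. The converse follows by restricting the inner product. ∎

**Proof of Theorem D.** Necessity is clear in both parts, since compactness passes to subalgebras and quotients.

Let $\mathfrak g$ be compact. Then $\mathfrak g_0$ is a compact Lie algebra. Choose a faithful finite dimensional unitary $\mathfrak g_0$-module $V$ with a nonzero trivial summand. Below we apply Theorem B to simply connected groups.

(a) Averaging a definite functional gives an invariant one, $\lambda$. Then $\hat Y\mapsto s\lambda(Y)$ defines a one-dimensional unitary module $\mathbb C_{s\lambda}$. The module $\mathbb C_{s\lambda}\otimes V$ is faithful, thanks to the trivial summand. Its moments are $s\lambda+O(1)$, so for large $s$ it satisfies the hypothesis of Theorem B. By §6 and Lemma 1, it has a finite dimensional extension. This extension is faithful on $\mathfrak g_0$, hence on $\mathfrak g_1$.

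(b) As in [AN], choose a $\mathfrak g_0$-invariant inner product $b$ on $\mathfrak g_1$. Form the central extension $\tilde{\mathfrak g}=\mathbb Rz\oplus\mathfrak g$ by adding $b(X,X')z$ to the bracket of odd elements. The coefficient of $z$ is an invariant definite functional $\lambda$.

As in (a), $\mathbb C_{s\lambda}\otimes V$ has a finite dimensional extension to $\tilde{\mathfrak g}$. By the construction in Lemma 1, $z$ acts on it by a scalar. We obtain a homomorphism $\mathfrak g\to\mathfrak u(p|q)/i\mathbb R\mathbf 1$. An even element of its kernel acts on $V$ by a scalar. That scalar is zero because of the trivial summand, so the element is zero. An odd element of the kernel is zero because the moments of $\mathbb C_{s\lambda}\otimes V$ are definite. ∎

**Example: positive energy is not sufficient.** Let $\mathfrak g=\mathfrak u(2|2)$, with $G$ simply connected. Use indices $i,j\in\{1,2\}$ and $a,b\in\{3,4\}$. The matrix units satisfy $E_{ia}^*=E_{ai}$. In any unitary representation,
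$$h_{ia}:=E_{ii}+E_{aa}=E_{ia}E_{ai}+E_{ai}E_{ia}\ge0.$$
For $0<c<1$, the character $E_{ij}\mapsto c\,\delta_{ij}$, $E_{ab}\mapsto0$ of the even part has a definite moment.

Suppose that a vector $v\neq0$ realizes this character in a unitary representation of $(G,\mathfrak g)$. For $j\ne i$, the operator $h_{ja}$ acts on $E_{ia}v$ by $c-1<0$. For $b\ne a$, so does $h_{ib}$ on $E_{ai}v$. Both vectors must vanish, which contradicts $h_{ia}v=cv$. So the bound on $\kappa$ in Theorem B cannot be dropped, and neither can the factor $\pi_0$ in Theorem C.

## References

[AN] S. Azam, K.-H. Neeb, *Finite dimensional compact and unitary Lie superalgebras*, arXiv:1407.4209.

[Be] F. A. Berezin, *Covariant and contravariant symbols of operators*, Math. USSR Izv. 6 (1972).

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[CCTV] C. Carmeli, G. Cassinelli, A. Toigo, V. S. Varadarajan, *Unitary representations of super Lie groups and applications to the classification and multiplet structure of super particles*, Comm. Math. Phys. 263 (2006).

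[CF] M.-K. Chuah, R. Fioresi, *Geometric quantization and unitary highest weight Harish-Chandra supermodules*, arXiv:2405.16251.

[CFV] C. Carmeli, R. Fioresi, V. S. Varadarajan, *Unitary Harish-Chandra representations of real supergroups*, J. Noncommut. Geom. 17 (2023), 287–303.

[FH] H. Furutsu, T. Hirai, *Representations of Lie superalgebras I. Extensions of representations of the even part*, J. Math. Kyoto Univ. 28 (1988), 695–749.

[GPRZ] M. D. Gould, A. Pulemotov, J. Rasmussen, Y. Zhang, *Classification of irreducible unitary modules over $\mathfrak u(p,q|n)$*, arXiv:2603.28094.

[J] H. P. Jakobsen, *The full set of unitarizable highest weight modules of basic classical Lie superalgebras*, Mem. Amer. Math. Soc. 111 (1994), no. 532.

[Ne] K.-H. Neeb, *Holomorphy and Convexity in Lie Theory*, de Gruyter, 2000.

[Nel] E. Nelson, *Analytic vectors*, Ann. of Math. 70 (1959), 572–615.

[NS] K.-H. Neeb, H. Salmasian, *Lie supergroups, unitary representations, and invariant cones*, Lecture Notes in Math. 2027 (2011), 195–239.

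[NY] K.-H. Neeb, M. Yousofzadeh, *Current superalgebras and unitary representations*, arXiv:1707.00282.

[Po] N. S. Poulsen, *On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups*, J. Funct. Anal. 9 (1972), 87–120.

[Sa] H. Salmasian, *Unitary representations of nilpotent super Lie groups*, Comm. Math. Phys. 297 (2010).

[Sc] S. Schmidt, *On the full set of unitarizable supermodules over $\mathfrak{sl}(m|n)$*, arXiv:2603.21929.
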